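\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Osc}{Osc}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}

\title{Duplication and forbidden patterns in set families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Karpas and Long asked how long an alternating pattern can be and still occur between two members of every dense family of subsets of $[n]$, and whether some pattern is forced at superpolynomially small density. We answer both questions using an ordered form of the duplication argument from hypercube Tur\'an theory.
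\end{abstract}
\maketitle

\section{Introduction}
Many problems of extremal set theory ask how large a family of subsets of $[n]$ can be when one relation between its members is forbidden. The answer depends strongly on the relation. By Sperner's theorem, forbidding containment leaves room for density $\Theta(n^{-1/2})$. Forbidding a single intersection size in the middle range makes the density exponentially small, by theorems of Frankl and Wilson \cite{FW} and Frankl and R\"odl \cite{FR}.

We study relations that also take account of the order of the ground set. For $x,y\subseteq[n]$, list the elements of $x\mathbin{\triangle}y$ in increasing order, and write $\pl$ for each element of $x$ and $\mi$ for each element of $y$. The resulting word is the \emph{pattern} $\pat(x,y)$. A word is \emph{$d$-balanced} if each sign occurs exactly $d$ times. A family $\cA\subseteq2^{[n]}$ is \emph{$P$-free} if no $x,y\in\cA$ have $\pat(x,y)=P$, and $\delta(n,P)$ is the largest density $|\cA|/2^n$ of such a family. Only balanced words are of interest, since any other word is avoided at constant density by restricting the sizes of the sets.

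This problem was introduced by Karpas and Long \cite{KL}. They proved that $\delta(n,P)\to0$ for all $d$-balanced words $P$ with $d<c\log\log n$. For the word $\pl^d\mi^d$ and the alternating word $\Alt_d=(\pl\mi)^d$ they extended the range to $d=o(\sqrt n)$, and they showed that this is best possible for $\pl^d\mi^d$. They asked how large $d$ can be while $\delta(n,\Alt_d)$ still tends to zero. With the Frankl--R\"odl theorem in mind, they also asked whether any sequence of patterns has $\delta(n,P)=n^{-\omega(1)}$. We know of no later progress on these questions, and our first two results settle them.

\begin{thm}\label{thm:alt}
There is an absolute constant $C$ such that, for $1\le d\le n/3$,
\[\frac dn\le\delta(n,\Alt_d)\le\frac{C}{\log\log(n/d)}.\]
In particular, $\delta(n,\Alt_d)\to0$ if and only if $d=o(n)$.
\end{thm}

\begin{thm}\label{thm:super}
Let $\Osc_p=(\pl\mi\mi\pl)^p$. If $n$ is sufficiently large, then $\delta(n,\Osc_p)\le n^{-p/2}$ for every prime $p\le\frac1{10}\log_2n$. In particular, some balanced word $P$ has $\delta(n,P)\le n^{-(\log_2n)/40}$.
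\end{thm}

Our starting point is the duplication argument in Zhu's work on hypercube degeneracy \cite{Zhu}. There, a configuration that is plentiful in a dense set is enlarged by gluing two of its copies that agree except in one coordinate. Convexity shows that the union is plentiful as well, at the price of squaring the density. This operation and its dual under complementation generate the configurations that come from series-parallel graphs. The order of the coordinates plays no part in \cite{Zhu}. Our observation is that when the two copies are placed in a prescribed order, the places where they differ spell words of the form $Q\overline Q$, where $\overline Q$ is $Q$ with its signs exchanged.

Call a block of consecutive letters of this form a \emph{mirror factor}. A \emph{mirror step} deletes any collection of disjoint mirror factors from a word. The \emph{depth} $h(P)$ is the least number of mirror steps that reduce $P$ to the empty word. This reduction takes the place of the series-parallel decomposition, and gives a bound for every pattern.

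\begin{thm}\label{thm:gen}
If $P$ is $d$-balanced with $d\ge1$ and has depth $h$, then
\[\delta(n,P)\le16\,(d^2/n)^{1/(3\cdot2^h)}.\]
Moreover $2^h\le2d$, so $\delta(n,P)\to0$ whenever $d=o(\log n)$.
\end{thm}

This enlarges the general range in \cite{KL} exponentially, although we do not determine the true threshold for arbitrary words. Duplication also drives the other two proofs. For Theorem~\ref{thm:super}, we find a pair of sets whose pattern we cannot control, and duplicate it about one of its members to obtain a pattern that we can. For Theorem~\ref{thm:alt}, a continuous-time interlacing process produces an alternating pattern of nearly the right length, and one duplication supplies the missing letters.

As an illustration, take $P=\pl\pl\mi\pl\mi\mi$. Deleting the mirror factors in positions $2,3$ and $4,5$ leaves $\pl\mi$, so two steps suffice. Read backwards, this reduction tells us to create the outer pair of letters by one duplication and both inner pairs by a second. The outcome is $\delta(n,P)=O(n^{-1/12})$.

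\subsection*{Outline}
Section~\ref{sec:pre} collects three lemmas that do not involve set families. The upper bounds are proved in Section~\ref{sec:main}. Section~\ref{sec:add} gives lower bounds, including the one in Theorem~\ref{thm:alt}, and Section~\ref{sec:conc} describes what remains open.

\section{Combinatorial and Analytic Preliminaries}\label{sec:pre}
Logarithms are natural unless a base is shown. We begin by bounding the depth, using the pruning procedure behind the Horton--Strahler number of a tree.

\begin{lem}\label{lem:depth}
Every $d$-balanced word with $d\ge1$ has depth at most $1+\log_2d$.
\end{lem}
\begin{proof}
Cut the word wherever its partial sum is zero. The pieces can be reduced simultaneously, so by symmetry we may assume that all partial sums are nonnegative. The word then records the walk around a rooted plane tree with $d$ edges, with $\pl$ for a step away from the root.

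For each leaf, delete the path joining it to its nearest ancestor that is the root or has at least two children. These paths correspond to disjoint factors $\pl^k\mi^k$, so this is a mirror step. Every non-root leaf of the new tree is the top of at least two deleted paths. Thus each step at least halves the number of non-root leaves, which is initially at most $d$.
\end{proof}

Next is the Frankl--Wilson bound \cite{FW} in its version for codes (see \cite{Frankl,BSW}). We include the standard proof because our alphabets may have different sizes.

\begin{lem}\label{lem:fw}
Let $p$ be prime, and let $\Sigma_1,\dots,\Sigma_{2p-1}$ be finite sets of size at least $L$. A subset of $\prod_t\Sigma_t$ with no two points at Hamming distance exactly $p$ has density at most $(4/L)^p$.
\end{lem}
\begin{proof}
For each point $u$ of the subset, consider the $\mathbb F_p$-valued function $w\mapsto1-\operatorname{dist}(u,w)^{p-1}$. It equals $1$ at $u$ and $0$ at every other point of the subset, so these functions are linearly independent. Each is a sum of functions depending on at most $p-1$ coordinates. The space of such sums has dimension at most
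\[\sum_{|S|=p-1}\ \prod_{t\in S}|\Sigma_t|\le4^pL^{-p}\prod_t|\Sigma_t|.\qedhere\]
\end{proof}

Finally, we need to know that dense planar sets have differences on the curve $e^{-u}+e^{-v}=1$. Put $\varphi(u)=-\log(1-e^{-u})$. For $U>1$, let $\ell_U$ be the random vector $(u,\varphi(u))$, where $u$ has density $1/(u\log U)$ on $[1,U]$. Averaging over many scales to control the negative part of a Fourier transform is a familiar device; compare Bourgain \cite{Bourgain} and Davies \cite{Davies}.

\begin{lem}\label{lem:curve}
Let $T\ge U>1$, and let $D\subseteq[0,T]^2$ be measurable with area $\alpha T^2$. If $t$ is uniform on $[0,T]^2$ and independent of $\ell_U$, then
\[\Pr(t\in D\text{ and }t+\ell_U\in D)\ge\alpha^2-\frac{25\alpha}{\log U}-\frac{2U}T.\]
\end{lem}
\begin{proof}
For real $\xi_1,\xi_2$, write $\psi(u)=\xi_1u+\xi_2\varphi(u)$. We claim that
\begin{equation}\label{eq:osc}
\int_1^U\cos\psi(u)\,\frac{du}u\ge-25.
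\end{equation}
For $u\ge1$ we have $0<\varphi(u)\le2e^{-u}$ and $\varphi''(u)=e^u/(e^u-1)^2\ge e^{-u}$. Let $u_0$ be the point of $[1,U]$ nearest to $\log|\xi_2|$, taking $u_0=1$ if $\xi_2=0$.

If $u_0<U$, then $|\xi_2\varphi(u)|\le2e^{u_0-u}$ on $[u_0,U]$. Replacing $\psi(u)$ by $\xi_1u$ on this interval therefore changes the integral by at most $2$. The integral of $\cos(\xi_1u)/u$ over any interval in $[1,\infty)$ is at least $-2$: the part with $|\xi_1|u\le1$ is nonnegative, and the rest is at most $2$ in absolute value by the second mean value theorem. So $[u_0,U]$ contributes at least $-4$.

If $u_0>1$, then $|\psi''|\ge e^j$ on $[u_0-j-1,u_0-j]\cap[1,u_0]$ for each integer $j\ge0$. Van der Corput's lemma \cite[Ch.~VIII, Prop.~2]{Stein} states that $|\int_Ie^{i\psi}|\le8\kappa^{-1/2}$ whenever $|\psi''|\ge\kappa$ on an interval $I$. After partial integration against the decreasing weight $1/u\le1$, the $j$th interval contributes at most $8e^{-j/2}$ in absolute value. These bounds sum to less than $21$, which proves \eqref{eq:osc}.

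Now regard $D$ as a subset of the torus $(\mathbb R/T\Z)^2$. The squared moduli of the Fourier coefficients of its indicator sum to $\alpha$, and the zero frequency contributes $\alpha^2$. By \eqref{eq:osc}, the probability in question, computed on the torus, is at least $\alpha^2-25\alpha/\log U$. The probability that $t+\ell_U$ leaves $[0,T]^2$ is at most $(U+1)/T\le2U/T$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:main}
We prove Theorem~\ref{thm:gen} first, since its depth one case is needed for Theorem~\ref{thm:alt}. The proof of Theorem~\ref{thm:super} is independent of the other two.

\subsection{Heights and duplication}
We pass from the cube to a lattice on which the measure is almost translation invariant. Given $N$, let $b=\lfloor n/N\rfloor$, and divide the first $Nb$ elements of $[n]$ into $N$ consecutive blocks of size $b$.

\begin{defn}
Let $\omega$ consist of a uniformly random ordering of each block and a uniformly random subset of the leftover elements. For $g\in\{0,\dots,b\}^N$, let $x(\omega,g)$ be the union of that subset with the first $g_t$ elements of block $t$, for every $t$. Let $\nu$ be the law of $(\omega,g)$, where the \emph{heights} $g_t$ are independent $\operatorname{Bin}(b,1/2)$ variables, independent of $\omega$.
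\end{defn}

We view $g$ as a point of $\Z^N$ and translate sets of pairs $(\omega,g)$ in the second coordinate only. Under $\nu$, the set $x(\omega,g)$ is uniform on $2^{[n]}$. If $z\in\{0,\pm1\}^N$ and both sets are defined, then $\pat(x(\omega,g+z),x(\omega,g))$ is the sequence of nonzero entries of $z$.

Call $v\in\{0,\pm1\}^N$ \emph{$d$-sparse} if it has at most $d$ nonzero entries. For such $v$ and every set $B$,
\begin{equation}\label{eq:tv}
|\nu(B+v)-\nu(B)|\le\eta:=\sqrt{2d/(b+1)}.
\end{equation}
Indeed, writing $p_k=\binom bk2^{-b}$, we have
\[\sum_k(\sqrt{p_k}-\sqrt{p_{k-1}})^2\le\sum_k\frac{(p_k-p_{k-1})^2}{p_k+p_{k-1}}=2\sum_k\binom{b+1}k2^{-b-1}\Bigl(\frac{b+1-2k}{b+1}\Bigr)^2=\frac2{b+1}.\]
So the Hellinger affinity $a=\sum_k\sqrt{p_kp_{k-1}}$ is at least $1-1/(b+1)$. Affinity is multiplicative over coordinates, so the total variation distance between $\nu$ and its translate is at most $\sqrt{1-a^{2d}}\le\eta$.

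The following is our version of Zhu's duplication lemma.

\begin{lem}\label{lem:dup}
Suppose $\nu(B)\ge\beta>0$ and $\eta\le\beta^2/16$. Let $K=\lceil4/\beta\rceil$, and let $v_1,\dots,v_K$ be $d$-sparse. Then there are $i<j$ with
\[\nu\bigl(B\cap(B-(v_i-v_j))\bigr)\ge\beta^2/16.\]
\end{lem}
\begin{proof}
By \eqref{eq:tv}, the sum $s=\sum_i\nu(B-v_i)$ is at least $K\beta/2\ge2$. By Cauchy--Schwarz,
\[\sum_{i\ne j}\nu\bigl((B-v_i)\cap(B-v_j)\bigr)\ge s^2-s\ge K^2\beta^2/8.\]
Some $i<j$ therefore gives an intersection of measure at least $\beta^2/8$. Translate it by $v_j$ and apply \eqref{eq:tv} again.
\end{proof}

The lemma does not say which pair $i<j$ it selects. We will arrange the vectors so that every pair inserts the same letters and leaves room for the later steps.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The bound on $h$ is Lemma~\ref{lem:depth}. Let $\cA$ have density $\delta>0$, put $\Gamma=(16/\delta)^{2^h}$, and suppose that $n\ge d^2\Gamma^3$. It suffices to find the pattern $P=P_1\cdots P_{2d}$ in $\cA$. Set
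\[\beta_l=16(\delta/16)^{2^l},\qquad K_l=\lceil4/\beta_{l-1}\rceil,\qquad M_l=K_{l+1}\cdots K_h,\qquad N=(2d+1)M_0,\]
where $M_h=1$. Then $\beta_0=\delta$, $\beta_l=\beta_{l-1}^2/16$ and $K_l\le(16/\delta)^{2^{l-1}}$. Hence $M_0\le\Gamma$ and
\[\eta^2\le2dN/n\le6/\Gamma^2\le\beta_h^2.\]
So Lemma~\ref{lem:dup} applies with $\beta=\beta_{l-1}$ for each $l\le h$. Let $F=\{(\omega,g):x(\omega,g)\in\cA\}$.

Reversing a shortest reduction of $P$ gives index sets $\emptyset=R_0\subset\dots\subset R_h=[2d]$ such that $R_l\setminus R_{l-1}$ is a disjoint union of mirror factors of the subword indexed by $R_l$. We construct integer positions $\pi(a)$ for $a\in R_l\cup\{0,2d+1\}$, and sets $B_l$, such that
\begin{enumerate}
\item[(i)] $\pi(0)=0$, $\pi(2d+1)=N$, and $\pi(a')-\pi(a)\ge(a'-a)M_l$ whenever $a<a'$;
\item[(ii)] $\nu(B_l)\ge\beta_l$, and both $B_l$ and $B_l+z_l$ lie in $F$, where $z_l=\sum_{a\in R_l}P_ae_{\pi(a)}$.
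\end{enumerate}
Here $e_t$ is the $t$th unit vector, and the signs $P_a$ are read as $\pm1$. For $l=0$, take $B_0=F$.

Suppose that stage $l-1$ is complete. Extend $\pi$ to a function $V$ on $\{0,\dots,2d+1\}$ by increasing it in steps of $M_{l-1}$ after each index already placed. Then $V(a')-V(a)\ge(a'-a)M_{l-1}$ for all $a<a'$.

Consider one of the new mirror factors, with indices $a_1<\dots<a_{2q}$, so that $P_{a_{q+s}}=-P_{a_s}$. Put $W=(a_{2q}-a_1)M_l$, and for $i\in[K_l]$ and $s\in[q]$ put
\[\tau(i,s)=V(a_1)+(i-1)W+\bigl((a_s-a_1)+(a_{q+s}-a_{q+1})\bigr)M_l.\]
All these positions lie between $V(a_1)$ and $V(a_1)+K_lW\le V(a_{2q})$. Let $v_i$ be the sum of $\sum_sP_{a_s}e_{\tau(i,s)}$ over all the new factors. This vector is $d$-sparse. Lemma~\ref{lem:dup} gives $i<j$ for which $B_l=B_{l-1}\cap(B_{l-1}-(v_i-v_j))$ has measure at least $\beta_l$. In each new factor, define
\[\pi(a_s)=\tau(i,s),\qquad\pi(a_{q+s})=\tau(j,s).\]
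Then $z_l=z_{l-1}+v_i-v_j$, and (ii) follows.

It is enough to check (i) for consecutive placed indices. Within either half of a factor, it follows from the formula for $\tau$. Across the middle of a factor, it follows from
\[\tau(j,1)-\tau(i,q)\ge W-\bigl((a_q-a_1)+(a_{2q}-a_{q+1})\bigr)M_l=(a_{q+1}-a_q)M_l.\]
In every other case, $\pi(a)\le V(a)$ and $\pi(a')\ge V(a')$, which is sufficient.

Finally, $B_h$ is nonempty, and by (i) the nonzero entries of $z_h$ spell $P$. So (ii) gives two members of $\cA$ with pattern $P$.
\end{proof}

\subsection{Duplicating a Frankl--Wilson pair}
Lemma~\ref{lem:fw} works at very small densities, but says nothing about the signs in the pattern it finds. We recover the signs by duplicating the pair, and choosing the order of the two copies separately in each part of the ground set.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $k=2p-1$, $K=p9^p$ and $b=\lfloor n/(kK)\rfloor$. Since $9^p\le n^{0.32}$, we have $b\ge n^{0.6}$ for large $n$. Take $k$ consecutive intervals of $[n]$, called \emph{zones}, each made of $K$ consecutive \emph{cells} of size $b$. A vector $v\in[K]^k$ selects cell $v_t$ in zone $t$. Say that $x$ and $y$ are \emph{$v$-neighbours} if they differ in exactly $p$ of the selected cells and nowhere else, and their pattern within each of those cells is $\pl\mi$ or $\mi\pl$.

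We claim that a family with no two $v$-neighbours has density at most
\[\gamma=(12/b)^p+4pe^{-b/18}.\]
Choose $x$ uniformly at random. By Hoeffding's inequality, with probability at least $1-4pe^{-b/18}$ every selected cell contains between $1$ and $2b/3$ elements of $x$. In that case, remove a uniformly random element of $x$ from each selected cell, and condition on the set that remains. The removed elements are then independent, and each is uniform on a set of size at least $b/3$. Two outcomes at Hamming distance $p$ are $v$-neighbours, so Lemma~\ref{lem:fw} proves the claim.

Let $\cA$ have density greater than $2\gamma$. By the claim, for each $v$ more than half of the members of $\cA$ have a $v$-neighbour in $\cA$. Hence some $x\in\cA$ has a $v$-neighbour $y_v\in\cA$ for more than half of all $v$. Give each such $v$ a type $\sigma\in\{0,\pm1\}^k$, where $\sigma_t$ is $1$, $-1$ or $0$ according as $\pat(y_v,x)$, restricted to zone $t$, is $\pl\mi$, $\mi\pl$ or empty. Some type $\sigma$ belongs to more than $K^k/(2\cdot3^k)>pK^{k-1}$ vectors.

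The grid $[K]^k$ is partitioned into at most $pK^{k-1}$ lines in direction $\sigma$, because the first point of a line has an extreme value in one of the $p$ coordinates where $\sigma_t\ne0$. So there are two vectors $v$ and $v'=v+s\sigma$ of type $\sigma$, with $s\ge1$. We read off $\pat(y_v,y_{v'})$ zone by zone.
\begin{itemize}
\item If $\sigma_t=1$, then cell $v_t$ comes first and contributes $\pl\mi$, and cell $v'_t$ contributes $\mi\pl$.
\item If $\sigma_t=-1$, then cell $v'_t$ comes first and contributes $\pl\mi$, and cell $v_t$ contributes $\mi\pl$.
\item If $\sigma_t=0$, then the zone contributes nothing.
\end{itemize}
Thus $\pat(y_v,y_{v'})=\Osc_p$, and we have shown that
\begin{equation}\label{eq:super}
\delta(n,\Osc_p)\le2(12/b)^p+8pe^{-b/18}.
\end{equation}
For large $n$ this is at most $n^{-p/2}$, uniformly in $p\le\frac1{10}\log_2n$. The last assertion of the theorem follows from Bertrand's postulate.
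\end{proof}

\subsection{An interlacing process}
The estimate \eqref{eq:tv} is the source of the restriction $d=o(\sqrt n)$. To pass this barrier, we move linearly many elements at once in a way that almost preserves a product measure. The construction uses the infinite divisibility of the geometric distribution. A \emph{$\rho$-random} set contains each element independently with probability $\rho$.

\begin{lem}\label{lem:process}
Let $0<\rho<1$, and let $m$ be an integer with $\mu=\rho m\ge1$. There is a random family $(X_t)_{0\le t\le1}$ of subsets of $[m]$, piecewise constant in $t$, with the following properties.
\begin{enumerate}
\item[(a)] The law of $X_t$ is within total variation distance $t$ of that of a $\rho$-random set.
\item[(b)] Let $0\le s<t\le1$ and $\lambda\ge1$. With probability at least $1-2t-2\lambda^{-2}$, we have $\pat(X_s,X_t)=\Alt_k$ for some $k\ge0$ with
\[|k-\mu(1-\rho^{t-s})|\le4\lambda\sqrt\mu.\]
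\end{enumerate}
\end{lem}
\begin{proof}
Let $(Z(t))_{t\ge0}$ be the compound Poisson process that starts at $0$ and makes jumps of size $j$ at rate $(1-\rho)^j/j$, for each $j\ge1$. Its generating function is
\[\E\,\zeta^{Z(t)}=\Bigl(\frac{\rho}{1-(1-\rho)\zeta}\Bigr)^t.\]
Thus $\Pr(Z(1)=j)=\rho(1-\rho)^j$, $\Pr(Z(t)=0)=\rho^t$ and $\E Z(t)\le t/\rho$. Define
\[q_i(t)=i+Z(i+t)\quad(i\ge1),\qquad X_t=\{q_1(t),q_2(t),\dots\}\cap[m].\]

Fix $t$. The numbers $q_i(t)-Z(t)$ are the partial sums of the independent geometric variables $1+Z(i+t)-Z(i-1+t)$. They therefore form a $\rho$-random set of positive integers, independent of $Z(t)$. Given $Z(t)=z$, it follows that $X_t$ is a $\rho$-random subset of $[m]$ with the elements up to $z$ removed. The expected number of removed elements is at most $\rho\,\E Z(t)\le t$. This proves (a), and also shows that $\mu-t\le\E|X_t|\le\mu$.

For $0\le s<t\le1$, the monotonicity of $Z$ gives
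\begin{equation}\label{eq:interlace}
q_i(s)\le q_i(t)<q_{i+1}(s).
\end{equation}
In particular $|X_s|\ge|X_t|$, so the two sizes differ with probability at most $\E|X_s|-\E|X_t|\le t$. When they are equal, \eqref{eq:interlace} shows that $\pat(X_s,X_t)=\Alt_k$ with
\[k=\sum_{i\le|X_t|}\chi_i,\]
where $\chi_i$ is the indicator of the event $Z(i+s)\ne Z(i+t)$. The $\chi_i$ are independent and have mean $\theta=1-\rho^{t-s}$.

By (a) and Chebyshev's inequality, $|X_t|$ is within $\lambda\sqrt\mu$ of $\mu$ except with probability $t+\lambda^{-2}$. Likewise, $\sum_{i\le\lfloor\mu\rfloor}\chi_i$ is within $\lambda\sqrt\mu$ of $\lfloor\mu\rfloor\theta$ except with probability $\lambda^{-2}$. When both estimates hold, $|k-\mu\theta|\le2\lambda\sqrt\mu+2\le4\lambda\sqrt\mu$.
\end{proof}

\subsection{From approximate to exact length}
A single copy of this process is not enough, because the length of the pattern depends on $t-s$, which a pigeonhole argument cannot prescribe. We run two copies, and choose the two time differences on the curve of Lemma~\ref{lem:curve}. Along that curve the total length is nearly constant.

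\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:alt}]
Put $\eps=d/n$. By enlarging $C$ we may assume that $\eps$ is small, and all asymptotic notation below is as $\eps\to0$. Let $\cA$ have density $\delta\ge1000/\log\log(1/\eps)$. We will find $\Alt_d$ in $\cA$.

The word $\Alt_r$ has depth one, so Theorem~\ref{thm:gen} gives
\begin{equation}\label{eq:short}
\delta(n',\Alt_r)\le16(r^2/n')^{1/6}
\end{equation}
for all $n',r\ge1$. If $d\le n^{1/3}$, then $\delta(n,\Alt_d)\le16n^{-1/18}\le16\eps^{1/18}<\delta$, and we are done. So assume that $d>n^{1/3}\ge\eps^{-1/3}$, and set
\[\lambda=\log(1/\eps),\qquad\mu=d-9\lambda\sqrt d,\qquad m=\lfloor n/8\rfloor,\qquad\rho=\mu/m,\qquad\Lambda=\log(1/\rho).\]
Then $\mu=(1-o(1))d$ and $\Lambda=(1+o(1))\lambda$. Let $U=\Lambda^{1/4}$ and $T=\Lambda^{1/2}$. Note that every fixed negative power of $\Lambda$ is $o(\delta^2)$.

Split $[n]$ into consecutive intervals $I_1,I_2,I_3$, each of size at least $\lfloor n/3\rfloor$. Independently declare each element of $I_1\cup I_2$ \emph{frozen} with probability $(1/2-\rho)/(1-\rho)$, and \emph{free} otherwise. The frozen elements together with a $\rho$-random set of free elements form a uniformly random subset of $I_1\cup I_2$. Each element is free with probability at least $1/2$. So, except with probability $e^{-\Omega(n)}=O(\eps)$, both $I_1$ and $I_2$ contain at least $m$ free elements. In that case, let $J_j$ consist of the first $m$ free elements of $I_j$, identified with $[m]$ in order.

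Take independent copies $X^{(1)}$ and $X^{(2)}$ of the process in Lemma~\ref{lem:process}. For $t=(t_1,t_2)\in[0,T]^2$, let $x(t)\subseteq I_1\cup I_2$ be the union of
\begin{itemize}
\item the frozen elements;
\item a $\rho$-random set of the free elements outside $J_1\cup J_2$, the same for all $t$;
\item the sets $X^{(1)}_{t_1/\Lambda}\subseteq J_1$ and $X^{(2)}_{t_2/\Lambda}\subseteq J_2$.
\end{itemize}
Let $w$ be an independent uniformly random subset of $I_3$. Define $D=\{t:x(t)\cup w\in\cA\}$, with $D=\emptyset$ if there are too few free elements. By Lemma~\ref{lem:process}(a), the expected value $\bar\alpha$ of $\operatorname{area}(D)/T^2$ satisfies
\[\bar\alpha\ge\delta-2T/\Lambda-O(\eps)\ge\delta/2.\]
We also have $25/\log U\le\delta/4$. Choose $t$ and $\ell_U=(u,\varphi(u))$ as in Lemma~\ref{lem:curve}, independently of everything else. That lemma and Jensen's inequality give
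\begin{equation}\label{eq:corr}
\Pr(t\in D\text{ and }t+\ell_U\in D)\ge\bar\alpha(\bar\alpha-\delta/4)-2U/T\ge\delta^2/8-o(\delta^2).
\end{equation}

Condition on $t$ and $u$ with $t+\ell_U\in[0,T]^2$, and apply Lemma~\ref{lem:process}(b) to both processes. Since $\rho^{1/\Lambda}=e^{-1}$, the two lengths are concentrated around $\mu(1-e^{-u})$ and $\mu(1-e^{-\varphi(u)})$. These numbers sum to $\mu$. Hence, except with probability $O(T/\Lambda+\lambda^{-2})=o(\delta^2)$,
\begin{equation}\label{eq:good}
\pat\bigl(x(t),x(t+\ell_U)\bigr)=\Alt_k\quad\text{with}\quad|k-\mu|\le8\lambda\sqrt d.
\end{equation}
The event \eqref{eq:good} does not involve $w$. By \eqref{eq:corr}, we can therefore fix all the random choices other than $w$ so that $x=x(t)$ and $y=x(t+\ell_U)$ satisfy \eqref{eq:good} and the family
\[\cB=\{w\subseteq I_3:x\cup w\in\cA\text{ and }y\cup w\in\cA\}\]
has density at least $\delta^2/16$ in $2^{I_3}$.

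It remains to duplicate once more. The integer $r=d-k$ lies between $\lambda\sqrt d$ and $17\lambda\sqrt d$. So \eqref{eq:short} gives
\[\delta(|I_3|,\Alt_r)=O\bigl((\lambda^2\eps)^{1/6}\bigr)=o(\delta^2),\]
and there are $w,w'\in\cB$ with $\pat(w,w')=\Alt_r$. The sets $x\cup w$ and $y\cup w'$ belong to $\cA$ and have pattern $\Alt_{k+r}=\Alt_d$.
\end{proof}

\section{Additional Results}\label{sec:add}
\subsection{Lower bounds}
The first construction completes the proof of Theorem~\ref{thm:alt}.

\begin{prop}
If $1\le d\le n/2$, then $\delta(n,\Alt_d)\ge d/n$.
\end{prop}
\begin{proof}
Let $S(x)$ be the sum of the elements of $x$. If $\pat(x,y)=\Alt_d$, then $S(y)-S(x)$ is the total length of $d$ disjoint nontrivial intervals with endpoints in $[n]$. It therefore lies in $[d,n-d]$. So the sets for which $S(x)$ falls in a given window of $d$ consecutive residues modulo $n$ form an $\Alt_d$-free family. The average density of this family over the $n$ windows is $d/n$.
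\end{proof}

The oscillation of $\Osc_p$ is essential to Theorem~\ref{thm:super}. In counting sign changes below, we ignore zero terms.

\begin{prop}\label{prop:sign}
If the partial sums of a nonempty balanced word $P$ change sign at most $s$ times, then $\delta(n,P)\ge(n+1)^{-(s+1)(s+4)/2}$.
\end{prop}
\begin{proof}
Suppose $\pat(x,y)=P$, and put $H(i)=|x\cap[i]|-|y\cap[i]|$. There is a polynomial $f$ of degree at most $s$ with $H(i)f(i)>0$ whenever $H(i)\ne0$. Choose a polynomial $G$ of degree at most $s+1$ with $G(i+1)-G(i)=f(i)$. Since $H(n)=0$, summation by parts gives
\[\sum_{i\in x}G(i)-\sum_{i\in y}G(i)=-\sum_{i<n}H(i)f(i)<0.\]
As $|x|=|y|$, the two sets have different $j$th power sums for some $j\in[s+1]$. Fixing all of these power sums therefore gives a $P$-free family. The $j$th takes at most $(n+1)^{j+1}$ values, and we keep the largest class.
\end{proof}

\subsection{Relation to earlier results}
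The words $\pl^d\mi^d$ and $\Alt_d$ both have depth one, so Theorem~\ref{thm:gen} recovers the range $d=o(\sqrt n)$ obtained for them in \cite{KL}. It gives the same range for all words of bounded depth. This range cannot be enlarged for the whole class, because it is sharp for $\pl^d\mi^d$. The general bound in \cite{KL} also comes from an induction on the structure of the word. Our gain is that many factors are inserted at once, so the density is squared only $O(\log d)$ times.

A binary BCH code of length $n$ and minimum distance greater than $2d$ has density at least $(2n)^{-d}$ \cite{MS}, and it avoids every $d$-balanced word. Together with \eqref{eq:super}, this shows that for each fixed prime $p$,
\[(2n)^{-2p}\le\delta(n,\Osc_p)=O_p(n^{-p}).\]
So no word of the same length has an exponent more than twice the one we obtain.

\section{Concluding Remarks}\label{sec:conc}
\subsection{Arbitrary words}
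The threshold for arbitrary patterns now lies between $\log n$ and $\sqrt n$. Our argument stops at $\log n$ because each mirror step squares the density. For a random family this loss is unnecessary, since only two of the sets produced by the duplications need to belong to it.

\begin{ques}
Does $\delta(n,P)\to0$ for every sequence of $d$-balanced words with $d=o(\sqrt n)$?
\end{ques}

\subsection{The strongest pattern}
Theorem~\ref{thm:super} does not determine $\min_P\delta(n,P)$, for which Karpas and Long also asked. The restriction $p=O(\log n)$ comes from the pigeonhole step over the exponentially many types $\sigma$. By Proposition~\ref{prop:sign}, a word that does much better must have partial sums that change sign often.

\begin{ques}
Is there a constant $c>0$ such that $\min_P\delta(n,P)\le\exp(-n^c)$ for large $n$?
\end{ques}

\subsection{The rate for alternating words}
The bounds in Theorem~\ref{thm:alt} locate the threshold but are far apart. One logarithm is lost in Lemma~\ref{lem:curve}. The other is lost because the process changes on the time scale $1/\log(1/\rho)$.

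\begin{ques}
Is $\delta(n,\Alt_d)=O((d/n)^c)$ for some absolute constant $c>0$?
\end{ques}

\end{document}
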